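\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage[top=35truemm,bottom=35truemm,left=27truemm,right=27truemm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ces}{\ell^{\mathrm{Ces}}}
\newcommand{\D}{\mathcal{D}}

\title{A short proof of the characterization of the Ces\`aro average
criterion on infinite utility streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long-run average ranks infinite utility streams without favoring early
generations. Nakamura (2025) characterized this ranking by two different sets
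of axioms. This paper proves both characterizations with one short argument.
Adding a sequence of partial sums turns a truncated stream and its mean into
rotations of each other, so anonymity and additivity make them indifferent.
A squeeze between constant streams then gives the theorem, without using
completeness. The same lemma yields Nakamura's four extension theorems for
bounded streams. It also shows that his two sets of axioms remain equivalent
on that domain, which answers a question he left open.
\end{abstract}

\section{Introduction}

Decisions about emissions or nuclear waste affect an open-ended sequence of
generations. A planner who refuses to weight these generations by their dates
needs a substitute for discounting. The most direct one is the Ces\`aro average
\[
  \lim_{T\to\infty}\frac1T\sum_{t=1}^T u_t
\]
of the utility stream $(u_1,u_2,\dots)$. An axiomatic characterization
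identifies the commitments behind this choice, and a transparent proof shows
what each of them does.

The main theorem of \citet[Theorem 1]{N} gives two such characterizations on
the bounded streams whose average exists. Each combines a Pareto axiom and
continuity with versions of anonymity, additivity, and consistency. The first
concerns finite changes to a stream, and the second concerns periodic streams.
Nakamura's proof treats them separately. For each, it uses a lemma on transfers
between two generations and builds a recursive chain of transfers between
truncations of the two streams being compared. It then derives the strict and
the weak comparisons in turn.

We prove the same theorem (Theorem \ref{thm_main}) without transfer lemmas or
recursive constructions, and for both sets of axioms at once. The idea is
visible in an example. The vector $(5,0,1)$ has mean $2$, and the surpluses
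over the mean accumulated before each date are $(0,3,1)$. Adding them to the
vector and to its mean gives
\[
  (5,0,1)+(0,3,1)=(5,3,2),\qquad (2,2,2)+(0,3,1)=(2,5,3).
\]
The results are rotations of each other. Anonymity makes them indifferent, and
additivity removes what was added. One rotation suffices whatever the length
of the vector. The remaining axioms then place each stream between constant
streams just above and just below its average.

Next, we apply the same lemma to all bounded streams. This gives short proofs
of the other four theorems of \citet{N}. It also shows that the two sets of
axioms define the same class of orderings there, both without and with full
additivity (Theorems \ref{thm_ext} and \ref{thm_lin}).

Section \ref{sec_lit} reviews earlier work. Sections \ref{sec_def},
\ref{sec_prop}, and \ref{sec_ax} give the notation, two elementary
observations, and the axioms. Section \ref{sec_rest} contains the proof of the
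main theorem, and Sections \ref{sec_large} and \ref{sec_full} treat the
extensions. Section \ref{sec_conc} concludes. The Appendix verifies the
observations. No result from the literature is used in the proofs.

\subsection{Related Literature}\label{sec_lit}

The framework and the characterizations are due to \citet{N}. Two of our steps
have precursors there. His Lemma 1 adds a common stream to turn a transfer
between two generations into a transposition. The proof of his Theorem 4
compares a stream with constant streams, which is a standard device.

\citet{Milnor} and \citet{DG} showed that symmetry and translation invariance
lead to ranking finite vectors by their sums. Our Lemma \ref{lem_rot} is a
version of this classical fact, and we prove it directly.

The identity behind that proof, which writes a sequence as the difference
between its partial sums and their shift, is also well known. \citet{JV} and
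\citet{J} combine it with additivity to compare utility streams. A shift is
not a permutation in general, and they evaluate it through further conditions,
such as a principle of compensation for postponement. Our observation is that,
for the truncations in Nakamura's axioms, the centered partial sums return to
zero at the truncation date. The shift is then a rotation, and either
anonymity axiom applies to it.

\citet{P} and \citet{LW} characterized average utility over streams of
abstract outcomes, using separability where Nakamura uses additivity. Periodic
streams are central to the second of these papers. On bounded streams,
Nakamura's Theorem 2 is derived from a representation theorem of \citet{S},
which we do not need. The linear functions in Theorem \ref{thm_lin} were
studied earlier by \citet{L}.

\section{Definitions and Notations}\label{sec_def}

Let $\mathbb N=\{1,2,\dots\}$, and let $\ell^\infty$ be the space of bounded
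real streams $\bu=(u_1,u_2,\dots)$ with the norm $\|\bu\|=\sup_t|u_t|$.
Inequalities between streams hold coordinatewise. We write $\one=(1,1,\dots)$,
and $\mathbf e_t$ for the stream with $1$ at date $t$ and $0$ elsewhere. For a
permutation $\pi$ of $\mathbb N$, put $\bu^\pi=(u_{\pi(1)},u_{\pi(2)},\dots)$.
A permutation is \textit{finite} if it moves only finitely many dates.

Put $\mu_T(\bu)=\frac1T\sum_{t=1}^Tu_t$. The \textit{Ces\`aro average} is
$\mu_\infty(\bu)=\lim_{T\to\infty}\mu_T(\bu)$, and $\Ces$ is the linear space
of bounded streams for which this limit exists. The domain $\D$ is either
$\Ces$ or $\ell^\infty$.

The first $T$ entries of a stream can be continued by their mean or by
repetition:
\begin{align*}
  M_T\bu&=(u_1,\dots,u_T,\ \mu_T(\bu),\mu_T(\bu),\dots),\\
  R_T\bu&=(u_1,\dots,u_T,\ u_1,\dots,u_T,\ \dots).
\end{align*}
Streams of the form $R_T\bu$ are \textit{periodic}. Both operations leave
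constant streams unchanged.

A \textit{social welfare quasi-ordering} is a reflexive and transitive
relation $\succsim$ on $\D$, with strict part $\succ$ and symmetric part
$\sim$. If it is also complete, it is a \textit{social welfare ordering}. A
function $W:\D\to\mathbb R$ \textit{represents} $\succsim$ if
$\bu\succsim\bv\iff W(\bu)\ge W(\bv)$, and it \textit{respects} $\succsim$ if
the implication from left to right holds. The \textit{Ces\`aro average social
welfare ordering} on $\Ces$ is the one represented by $\mu_\infty$.

The extensions use three more terms. A function $W$ is a \textit{Ces\`aro
average function} if it equals $\mu_\infty$ on $\Ces$. It is \textit{weakly
monotone} if $W(\bu)>W(\bv)$ whenever, for some $\varepsilon>0$,
$u_t\ge v_t+\varepsilon$ for all $t$. It is \textit{tail-monotone} if the same
holds with ``all sufficiently large $t$'' in place of ``all $t$.''

\section{Properties of the Ces\`aro Average}\label{sec_prop}

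We record two standard facts, with proofs in the Appendix.

\begin{observation}\label{obs_basic}
\begin{enumerate}
\item[(a)] The function $\mu_\infty$ is linear on $\Ces$, and
$\inf_tu_t\le\mu_\infty(\bu)\le\sup_tu_t$.
\item[(b)] For $\bu\in\ell^\infty$ and $T\in\mathbb N$, the streams $M_T\bu$
and $R_T\bu$ lie in $\Ces$ and have Ces\`aro average $\mu_T(\bu)$.
\end{enumerate}
\end{observation}

The second fact is needed only for the extensions.

\begin{observation}\label{obs_step}
For $\bu\in\ell^\infty$ and $k\in\mathbb N$, the sequences
$(\mu_{kT}(\bu))_{T}$ and $(\mu_T(\bu))_T$ have the same limit inferior and
the same limit superior.
\end{observation}

\section{Axioms for Social Welfare Orderings}\label{sec_ax}

The axioms are those of \citet{N}, and all streams in them range over $\D$.
The first two express impartiality.

\begin{description}
\item[Finite Anonymity.] $\bu\sim\bu^\pi$ for every finite permutation $\pi$.
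\item[Periodic Anonymity.] $R_T\bu\sim R_T(\bu^\pi)$ for every $T$ and every
permutation $\pi$ that maps $\{1,\dots,T\}$ onto itself.
\end{description}

The next two belong to both characterizations.

\begin{description}
\item[Uniform Pareto.] If $\varepsilon>0$ and $\bu\ge\bv+\varepsilon\one$,
then $\bu\succ\bv$.
\item[Continuity.] For every $\bv$, the sets $\{\bu:\bu\succsim\bv\}$ and
$\{\bu:\bv\succsim\bu\}$ are closed in $\D$ under the sup norm.
\end{description}

The additivity axioms allow a common stream to be added to both sides of a
comparison. The first implies the other two.

\begin{description}
\item[Full Additivity.] If $\bu\succsim\bv$, then $\bu+\bw\succsim\bv+\bw$ for
every $\bw$.
\item[One-Generation Additivity.] If $\bu\succsim\bv$, then
$\bu+\alpha\mathbf e_t\succsim\bv+\alpha\mathbf e_t$ for every
$\alpha\in\mathbb R$ and $t\in\mathbb N$.
\item[Periodic Additivity.] If $\bu,\bv,\bw$ are periodic and
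$\bu\succsim\bv$, then $\bu+\bw\succsim\bv+\bw$.
\end{description}

The consistency axioms pass from truncations to whole streams.

\begin{description}
\item[Mean Consistency.] If $M_T\bu\succsim M_T\bv$ for all sufficiently large
$T$, then $\bu\succsim\bv$.
\item[Fixed-Step Replication Consistency.] If there is $k\in\mathbb N$ such
that $R_{kT}\bu\succsim R_{kT}\bv$ for all $T\in\mathbb N$, then
$\bu\succsim\bv$.
\end{description}

The last axiom applies in particular when $R_T\bu\succsim R_T\bv$ for all
$T\ge T^*$, since one can take $k=T^*$.

\section{Characterization Results}

\subsection{The Ces\`aro Average Function on the Restricted Domain}
\label{sec_rest}

The following is Theorem 1 of \citet{N}, except that we do not assume
completeness.

\begin{theorem}\label{thm_main}
For a social welfare quasi-ordering $\succsim$ on $\Ces$, the following are
equivalent.
\begin{enumerate}
\item[(1)] $\succsim$ satisfies \textit{uniform Pareto}, \textit{finite
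anonymity}, \textit{continuity}, \textit{one-generation additivity}, and
\textit{mean consistency}.
\item[(2)] $\succsim$ satisfies \textit{uniform Pareto}, \textit{periodic
anonymity}, \textit{continuity}, \textit{periodic additivity}, and
\textit{fixed-step replication consistency}.
\item[(3)] $\succsim$ is the Ces\`aro average social welfare ordering.
\end{enumerate}
\end{theorem}

To treat the two sets of axioms together, write $E_T=M_T$ in case (1) and
$E_T=R_T$ in case (2). The words ``anonymity,'' ``additivity,'' and
``consistency'' refer to the versions in the case at hand. We first show that
a truncation is indifferent to its mean.

\begin{lem}\label{lem_rot}
Let a social welfare quasi-ordering on $\D$ satisfy the anonymity and
additivity axioms of (1) or of (2). Then $E_T\bu\sim\mu_T(\bu)\one$ for all
$\bu\in\D$ and $T\in\mathbb N$.
\end{lem}

\begin{proof}
Put $\bz=E_T\bu$ and $m=\mu_T(\bu)$, and define $\bs$ by
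$s_t=\sum_{i<t}(z_i-m)$. Then
\[
  z_t+s_t=m+s_{t+1}\qquad\text{and}\qquad s_{T+1}=s_1=0 .
\]
So the first $T$ entries of $\bz+\bs$ and of $m\one+\bs$ are
\[
  (m+s_2,\dots,m+s_T,\,m+s_1)\qquad\text{and}\qquad(m+s_1,\,m+s_2,\dots,m+s_T),
\]
which differ by a rotation. In case (1), after date $T$ the stream $\bs$ is
zero and both streams equal $m$. In case (2), $\bs$ and both streams have
period $T$. In either case all three lie in $\D$, and anonymity gives
$\bz+\bs\sim m\one+\bs$. By additivity we may add $-\bs$ to both sides, one
coordinate at a time in case (1). Hence $\bz\sim m\one$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
``(1) or (2) $\Rightarrow$ (3).'' By \textit{uniform Pareto},
$a\one\succsim b\one$ if and only if $a\ge b$. It therefore suffices to show
that $\bu\sim\mu_\infty(\bu)\one$ for every $\bu\in\Ces$. Let
$a>\mu_\infty(\bu)>b$. For all large $T$ we have $a>\mu_T(\bu)>b$, so Lemma
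\ref{lem_rot} gives
\[
  E_T(a\one)=a\one\ \succsim\ E_T\bu\ \succsim\ b\one=E_T(b\one).
\]
By consistency, $a\one\succsim\bu\succsim b\one$. Letting $a$ and $b$ tend to
$\mu_\infty(\bu)$, we obtain $\bu\sim\mu_\infty(\bu)\one$ from
\textit{continuity}.

``(3) $\Rightarrow$ (1) and (2).'' Observation \ref{obs_basic}(a) gives both
additivity axioms. Applied to $\bu-\bv$, it also gives \textit{uniform Pareto}
and \textit{continuity}. A finite permutation leaves $\mu_T$ unchanged for
large $T$, which gives \textit{finite anonymity}. By Observation
\ref{obs_basic}(b), each of $M_T\bu\succsim M_T\bv$ and $R_T\bu\succsim R_T\bv$
is equivalent to $\mu_T(\bu)\ge\mu_T(\bv)$. This gives \textit{periodic
anonymity}. It also shows that the premise of either consistency axiom implies
$\mu_T(\bu)\ge\mu_T(\bv)$ for infinitely many $T$, and hence
$\mu_\infty(\bu)\ge\mu_\infty(\bv)$.
\end{proof}

\begin{remark}
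In deriving (3), we used \textit{uniform Pareto} only to compare constant
streams, and \textit{continuity} only along sequences of constant streams. The
theorem thus remains true if these two axioms are weakened accordingly.
\end{remark}

\subsection{Direct Extensions to the Large Domain}\label{sec_large}

We now take $\D=\ell^\infty$. The catching-up, fixed-step catching-up, and
average reward criteria are defined by
\begin{align*}
\bu\succsim^{C}\bv&\iff\mu_T(\bu)\ge\mu_T(\bv)\text{ for all sufficiently large }T,\\
\bu\succsim^{F}\bv&\iff\text{for some }k,\ \mu_{kT}(\bu)\ge\mu_{kT}(\bv)\text{ for all }T,\\
\bu\succsim^{A}\bv&\iff\liminf_{T\to\infty}\mu_T(\bu-\bv)\ge0 .
\end{align*}

\begin{theorem}\label{thm_ext}
For a social welfare ordering $\succsim$ on $\ell^\infty$, the following are
equivalent.
\begin{enumerate}
\item[(1)] $\succsim$ satisfies the axioms in Theorem \ref{thm_main}(1).
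\item[(2)] $\succsim$ satisfies the axioms in Theorem \ref{thm_main}(2).
\item[(3)] $\succsim$ is represented by a continuous, tail-monotone Ces\`aro
average function that respects $\succsim^C$.
\item[(4)] $\succsim$ is represented by a continuous, weakly monotone Ces\`aro
average function that respects $\succsim^F$.
\end{enumerate}
\end{theorem}

The equivalences (1) $\Leftrightarrow$ (3) and (2) $\Leftrightarrow$ (4) are
Theorems 2 and 3 of \citet{N}. He suggested that the two classes are not
nested and left the question open. They coincide, because continuity erases
the differences among the three criteria.

\begin{lem}\label{lem_three}
A continuous function $W$ on $\ell^\infty$ that respects one of $\succsim^C$,
$\succsim^F$, and $\succsim^A$ respects all three.
\end{lem}

\begin{proof}
We have
\[
  \bu\succsim^C\bv\ \Longrightarrow\ \bu\succsim^F\bv\ \Longrightarrow\
  \bu\succsim^A\bv\ \Longrightarrow\
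  \bu+\varepsilon\one\succsim^C\bv\ \text{ for all }\varepsilon>0 .
\]
The first implication follows by taking $k$ large, the second from Observation
\ref{obs_step} applied to $\bu-\bv$, and the third from the definitions. By the
first two, $W$ respects $\succsim^C$. By the third and continuity, it respects
$\succsim^A$, and hence also $\succsim^F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ext}]
``(1) or (2) $\Rightarrow$ (3).'' For each $\bu$, the sets
$\{c:c\one\succsim\bu\}$ and $\{c:\bu\succsim c\one\}$ are nonempty by
\textit{uniform Pareto}, closed by \textit{continuity}, and cover $\mathbb R$
by completeness. So they meet, and $\bu\sim W(\bu)\one$ for some number
$W(\bu)$. By \textit{uniform Pareto}, this number is unique and $W$ represents
$\succsim$. The function $W$ is continuous because the sets $\{W\ge c\}$ and
$\{W\le c\}$ are closed.

If $\bu\succsim^C\bv$, then Lemma \ref{lem_rot} gives $E_T\bu\succsim E_T\bv$
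for all large $T$, and consistency gives $\bu\succsim\bv$. Thus $W$ respects
$\succsim^C$, and by Lemma \ref{lem_three} it respects $\succsim^A$. For
$\bu\in\Ces$ we have $\bu\sim^A\mu_\infty(\bu)\one$, so
$W(\bu)=\mu_\infty(\bu)$. If $\varepsilon>0$ and $u_t\ge v_t+\varepsilon$ for
all large $t$, then $\bu\succsim^A\bv+\varepsilon\one$, so
$W(\bu)\ge W(\bv+\varepsilon\one)>W(\bv)$.

``(3) $\Rightarrow$ (4).'' Tail-monotonicity implies weak monotonicity, and
Lemma \ref{lem_three} gives the rest.

``(4) $\Rightarrow$ (1) and (2).'' Let $W$ be the representing function.
\textit{Uniform Pareto} and \textit{continuity} are immediate. Since $W$
respects $\succsim^A$, changing finitely many entries of a stream does not
change its value. This gives \textit{finite anonymity} and
\textit{one-generation additivity}. Since $W=\mu_\infty$ on $\Ces$, Observation
\ref{obs_basic} gives \textit{periodic anonymity} and \textit{periodic
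additivity}. It also shows that the premises of the two consistency axioms are
$\bu\succsim^C\bv$ and $\bu\succsim^F\bv$, respectively, and $W$ respects both
relations.
\end{proof}

\subsection{Fully Additive Extensions}\label{sec_full}

Strengthening additivity selects the linear members of this class.

\begin{theorem}\label{thm_lin}
For a social welfare ordering $\succsim$ on $\ell^\infty$, the following are
equivalent.
\begin{enumerate}
\item[(1)] $\succsim$ satisfies \textit{full additivity} and the axioms in
Theorem \ref{thm_main}(1).
\item[(2)] $\succsim$ satisfies \textit{full additivity} and the axioms in
Theorem \ref{thm_main}(2).
\item[(3)] $\succsim$ is represented by a linear function $W$ such that, for
all $\bu\in\ell^\infty$,
\begin{equation}\label{eq_bounds}
  \liminf_{T\to\infty}\mu_T(\bu)\le W(\bu)\le\limsup_{T\to\infty}\mu_T(\bu).
\end{equation}
\end{enumerate}
\end{theorem}

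The equivalence (1) $\Leftrightarrow$ (3) is Theorem 4 of \citet{N}. His
Theorem 5 characterizes (2) by linearity and the bounds
$\sup_k\liminf_T\mu_{kT}(\bu)$ and $\inf_k\limsup_T\mu_{kT}(\bu)$. By
Observation \ref{obs_step}, these equal the bounds in \eqref{eq_bounds}, so
that theorem is (2) $\Leftrightarrow$ (3).

\begin{proof}
``(1) or (2) $\Rightarrow$ (3).'' Take $W$ from Theorem \ref{thm_ext}. Since
$\bu\sim W(\bu)\one$ for every $\bu$, \textit{full additivity} gives
\[
  \bu+\bv\sim W(\bu)\one+\bv\sim(W(\bu)+W(\bv))\one .
\]
So $W$ is additive. It is therefore linear over the rationals, and by
continuity over the reals. If $b$ and $a$ are the lower and upper bounds in
\eqref{eq_bounds}, then $a\one\succsim^A\bu\succsim^Ab\one$. Lemma
\ref{lem_three} now gives $a\ge W(\bu)\ge b$.

``(3) $\Rightarrow$ (1) and (2).'' Linearity gives \textit{full additivity}.
By \eqref{eq_bounds}, $W$ is a Ces\`aro average function, and
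\[
  W(\bu)-W(\bv)\ge\liminf_{T\to\infty}\mu_T(\bu-\bv)\ge\inf_t(u_t-v_t)
  \ge-\|\bu-\bv\|
\]
for all $\bu$ and $\bv$. Hence $W$ respects $\succsim^A$, is weakly monotone,
and is continuous. Lemma \ref{lem_three} and Theorem \ref{thm_ext} give the
remaining axioms.
\end{proof}

\section{Concluding Remarks}\label{sec_conc}

Both characterizations of the Ces\`aro average rest on one fact: a truncation
and its mean become rotations of each other once a common stream is added.
Anonymity and additivity enter only through this fact. Consistency carries the
resulting comparisons to whole streams, while the Pareto and continuity axioms
are needed only along the constant streams. On the space of all bounded
streams, the choice between continuing a truncation by its mean and continuing
it by repetition again makes no difference to the class of orderings obtained.

\appendix
\renewcommand{\thesection}{A.\arabic{section}}
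\section*{Appendix}

\section{Proof of the results in Section \ref{sec_prop}}

\begin{proof}[Proof of Observation \ref{obs_basic}]
Part (a) holds for each $\mu_T$ and passes to the limit. For (b), let $\bz$ be
$M_T\bu$ or $R_T\bu$. The sums $\sum_{t=1}^n(z_t-\mu_T(\bu))$ vanish whenever
$T$ divides $n$, so they are bounded. Dividing by $n$ gives
$\mu_n(\bz)\to\mu_T(\bu)$.
\end{proof}

\begin{proof}[Proof of Observation \ref{obs_step}]
For $kT\le n<k(T+1)$,
\[
  |\mu_n(\bu)-\mu_{kT}(\bu)|
  =\frac1n\Bigl|\sum_{t=kT+1}^n\bigl(u_t-\mu_{kT}(\bu)\bigr)\Bigr|
  \le\frac{2k\|\bu\|}{n}.
\]
The right-hand side tends to zero, so the two sequences have the same limit
points.
\end{proof}

\end{document}
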